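\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rS}{\mathrm S}
\newcommand{\gS}{\mathrm S^{\xi}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cBs}{\mathcal B^{\ast}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathscr P}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\newcommand{\br}{\mathfrak{BR}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wt}{\operatorname{wt}}
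\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tl}{\triangleleft}

\title{A short proof of Todd's relation conjecture for\\
multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Todd conjectured that every $\Fq(\theta)$-linear relation among Thakur's multiple zeta values of a given weight arises from the fundamental binary relation through the operators $\cB$ and $\cC$, and also through $\cBs$ and $\cC$. The $\cBs$-part is a theorem of Chang, Chen and Mishiba, and the $\cB$-part is a theorem of Hu. We give a short proof of both parts, and of Hu's formulas for the dimensions of the spaces of fixed and binary relations.

Like the earlier proofs, ours takes the linear independence of Thakur's basis as known. The rest comes from two observations. Modulo $\theta$, the $\cBs$-relations contain a unitriangular system. And when $1,\theta,\theta^2,\ldots$ are replaced by independent variables, power sums keep their product formulas but satisfy no binary relation, so identities between Todd's operators can be proved by summation by parts.
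\end{abstract}

\section{Introduction}

A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_r)$ of positive integers. Its \emph{weight} is $\wt(\fs)=s_1+\cdots+s_r$, and if $\fs\neq\emptyset$ we write $\fs=(s_1,\fs^-)$. Let $\cI$ be the set of all tuples and $\cI_w$ the set of those of weight $w$, so that $\#\cI_w=2^{w-1}$ for $w\geq1$. We order $\cI_w$ lexicographically.

Throughout, $q$ is a power of a prime $p$, $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq((\theta^{-1}))$. We write $\cS_w$ for the $K$-vector space with basis $\cI_w$. Every operation on tuples, including concatenation $(\fs,\ft)$, is extended $K$-multilinearly.

\subsection{Classical multiple zeta values}

The real multiple zeta values are the sums $\sum_{n_1>\cdots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r}$ with $s_1\geq2$. Ihara, Kaneko and Zagier \cite{IKZ2006} conjectured that the regularized double shuffle relations account for all $\mathbb Q$-linear relations among them. Todd's conjecture answers the same question over function fields, where a single relation is the source of all the others.

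\subsection{Thakur's multiple zeta values in positive characteristic}

For $d\in\bbZ$ let $A_d$ be the set of monic polynomials of degree $d$ in $A$, which is empty for $d<0$. Starting from $\rS_{<d}(\emptyset)=1$, define the \emph{power sums} for $a\geq1$ and $\fs\neq\emptyset$ by
\begin{equation}\label{eq:sums}
\rS_d(a)=\sum_{f\in A_d}f^{-a},\qquad
\rS_d(\fs)=\rS_d(s_1)\,\rS_{<d}(\fs^-),\qquad
\rS_{<d}(\fs)=\sum_{j<d}\rS_j(\fs).
\end{equation}
Thakur's multiple zeta values (MZVs) \cite{Thakur2004} are the series $\zeta(\fs)=\sum_d\rS_d(\fs)\in K_\infty$. For $w\geq1$ put
\begin{align*}
\cR_w&=\{P\in\cS_w:\zeta(P)=0\},\\
\cT_w&=\{(s_1,\ldots,s_r)\in\cI_w: s_1,\ldots,s_{r-1}\leq q,\ s_r<q\}.
\end{align*}
Ngo Dac \cite{ND2021} showed that the $\zeta(\fs)$ with $\fs\in\cT_w$ span the MZVs of weight $w$. We will not use this, but we do need the other half of Thakur's basis conjecture.

\begin{theorem}[Chang--Chen--Mishiba \cite{CCM2023}, Im--Kim--Le--Ngo Dac--Pham \cite{IKLNDP2024}]\label{thm:indep}
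For each $w\geq1$, the values $\zeta(\fs)$ with $\fs\in\cT_w$ are linearly independent over $K$.
\end{theorem}

\begin{definition}
For $w\geq1$, a \emph{pair} of weight $w$ is an element $R=[P;Q]$ of $\cP_w=\cS_w\oplus\cS_w$. We set
\[
R(d)=\rS_d(P)+\rS_{d+1}(Q),\qquad \overline R=P+Q.
\]
The pair $R$ is a \emph{binary relation} if $R(d)=0$ for all $d\in\bbZ$. An element $P\in\cS_w$ is a \emph{fixed relation} if $[P;0]$ is a binary relation. These relations form subspaces $\br_w\subset\cP_w$ and $\Fix_w\subset\cS_w$.
\end{definition}

Summation over $d$ shows that $\overline R\in\cR_w$ whenever $R\in\br_w$. The basic example is Thakur's \emph{fundamental relation} \cite[\S3.4.6]{Thakur2009},
\[
R_1=[(q);\,D_1\cdot(1,q-1)]\in\br_q,\qquad D_1=\theta^q-\theta.
\]

Todd's operators are expressed through the $q$-shuffle product $*$; we follow the conventions of \cite{CCM2023,Hu2026}. For $a,b\geq1$ and $0<i<a+b$, let
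\[
\Delta_{a,b}^i=(-1)^{a-1}\binom{i-1}{a-1}+(-1)^{b-1}\binom{i-1}{b-1}\in\Fp
\quad\text{if }(q-1)\mid i,
\]
and $\Delta^i_{a,b}=0$ otherwise. Put $\fs*\emptyset=\emptyset*\fs=\fs$. For non-empty $\fs,\ft$ define, by recursion on the total weight,
\begin{align*}
\fs\tl\ft&=(s_1,\fs^-*\ft),\\
\fs\diamond\ft&=(s_1+t_1,\fs^-*\ft^-)
 +\sum_{0<i<s_1+t_1}\Delta_{s_1,t_1}^i\bigl(s_1+t_1-i,(i)*(\fs^-*\ft^-)\bigr),\\
\fs*\ft&=\fs\tl\ft+(t_1,\fs*\ft^-)+\fs\diamond\ft.
\end{align*}
In particular,
\begin{equation}\label{eq:lead}
(a)\tl\ft=(a,\ft),\qquad
(a)\diamond\ft=(a+t_1,\ft^-)+(\text{terms with smaller first entry}).
\end{equation}

\begin{definition}
For a non-empty tuple $W=(w_1,\ldots,w_r)$, define linear maps $\cP_w\to\cP_{w+\wt(W)}$ by
\begin{align*}
\cB_W[P;Q]&=[W\tl P+W\diamond Q+W\tl Q;\,0],\\
\cC_W[P;Q]&=[P\diamond W+P\tl W;\,Q\tl W],\\
\cBs_W&=\cB_{(w_1)}\circ\cdots\circ\cB_{(w_r)}.
\end{align*}
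The maps $\cB_\emptyset$, $\cC_\emptyset$ and $\cBs_\emptyset$ are the identity.
\end{definition}

These maps preserve binary relations; see Corollary~\ref{cor:operators}.

\subsection{Main results}

We give new proofs of the following two theorems. The first was conjectured by Todd \cite[Conjecture~5.1]{Todd2018}.

\begin{theorem}[Chang--Chen--Mishiba \cite{CCM2023} for $\cBs$, Hu \cite{Hu2026} for $\cB$]\label{thm:Todd}
For every $n\geq1$, each of the families
\[
\bigl\{\overline{\cB_U\circ\cC_V(R_1)}\bigr\}
\qquad\text{and}\qquad
\bigl\{\overline{\cBs_U\circ\cC_V(R_1)}\bigr\}
\]
spans $\cR_{q+n}$ over $K$. Here $U,V$ range over all tuples, possibly empty, with $\wt(U)+\wt(V)=n$.
\end{theorem}

\begin{theorem}[Hu \cite{Hu2026}]\label{thm:binary}
For every $w\geq1$ there is an isomorphism $\br_w\cong\cR_w\oplus\Fix_w$, and
\begin{align*}
\sum_{w\geq1}(\dim_K\Fix_w)x^w&=\frac{x^{q+1}(1-x)}{(1-2x)(1-2x+x^{q+1})},\\
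\sum_{w\geq1}(\dim_K\br_w)x^w&=\frac{x^{q}(1-x)}{(1-2x)(1-2x+x^{q+1})}.
\end{align*}
\end{theorem}

The proof of the $\cBs$-part in \cite{CCM2023} depends on the analysis of a rewriting algorithm that goes back to \cite{ND2021}. Hu first treats Carlitz multiple polylogarithm values, using relations of Im, Kim and Ngo Dac \cite{IKN2026}. He then carries the $\cB$-part over to MZVs by constructing an isomorphism between the stuffle and $q$-shuffle structures. He also points out that his operator calculation can be made for MZVs and combined with \cite{CCM2023}. Either route uses the associativity of $*$, which was established in \cite{IKLNDP2023}.

Our proofs need neither the algorithm nor the transfer, and they do not assume associativity. The only results we quote are Theorem~\ref{thm:indep} and the fact that $R_1$ is a binary relation, both of which the earlier proofs also use. The polylogarithm versions follow by the same argument (Remark~\ref{rem:Li}).

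Several ingredients have been taken from earlier work.
\begin{itemize}
\item Lemma~\ref{lem:product} is Chen's formula \cite{Chen2015} and its extension to tuples \cite{CCM2023}, with the usual proofs, in a more general setting. The closest precedent for Lemma~\ref{lem:generic} is due to Chang, Chen, Huang and Tsui \cite{CCHT2026}, who realize the $q$-shuffle algebra faithfully by multiple Eisenstein series of growing rank. We use finite sums of rational functions, for which faithfulness can be read off from a pole.
\item The relations selected in Section~\ref{sec:Bstar} are the MZV counterparts of those in \cite{IKN2026,Hu2026}. Reduction modulo $D_1$ was used in \cite{CCM2023,IKLNDP2024} to invert a transition matrix between two families of polylogarithm values. We apply it to the MZV relations themselves.
\item The plan of expressing $\cBs$ through $\cB$ and $\cC$, and the two identities that achieve this, are Hu's \cite[Lemma~3.2 and Theorem~3.3]{Hu2026}. Our contribution there is the proof of the identities.
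\item Theorem~\ref{thm:fixed} was suggested by Lai and is deduced, for polylogarithms, from the dimension formulas in \cite[Corollary~5.3]{Hu2026}. We prove it directly and obtain the formulas from it.
\end{itemize}

Section~\ref{sec:generic} introduces generic power sums, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:Todd}. Theorem~\ref{thm:binary} is proved in Sections~\ref{sec:fixed} and~\ref{sec:binary}.

\section{From power sums to generic power sums}\label{sec:generic}

Let $\xi=(\xi_0,\xi_1,\ldots)$ be an $\Fq$-linearly independent sequence in a field containing $K$. Put
\[
A_d^\xi=\xi_d+\Fq\xi_{d-1}+\cdots+\Fq\xi_0\quad(d\geq0),\qquad A_d^\xi=\emptyset\quad(d<0).
\]
Define $\gS_d$ and $\gS_{<d}$ by \eqref{eq:sums} with $A_d^\xi$ in place of $A_d$. For a pair $R=[P;Q]$ put $R^\xi(d)=\gS_d(P)+\gS_{d+1}(Q)$; this is zero for $d<-1$. The choice $\xi_j=\theta^j$ gives back $\rS_d$ and $R(d)$.

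\subsection{Product formulas}

\begin{lemma}\label{lem:product}
For all $d\in\bbZ$ and $\fs,\ft\in\cI$,
\begin{equation}\label{eq:star}
\gS_{<d}(\fs)\,\gS_{<d}(\ft)=\gS_{<d}(\fs*\ft).
\end{equation}
If $\fs$ and $\ft$ are non-empty, then also
\begin{equation}\label{eq:others}
\gS_d(\fs)\,\gS_{<d}(\ft)=\gS_d(\fs\tl\ft),\qquad
\gS_d(\fs)\,\gS_d(\ft)=\gS_d(\fs\diamond\ft).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\neq g$ be elements of $A_d^\xi$. The partial fraction expansion of $X^{-a}(X-c)^{-b}$, taken at $X=f$ and $c=f-g$, reads
\[
\frac1{f^ag^b}=\sum_{0<i<a+b}\left(
\frac{(-1)^b\binom{i-1}{b-1}}{f^{a+b-i}(f-g)^i}
+\frac{(-1)^a\binom{i-1}{a-1}}{g^{a+b-i}(g-f)^i}\right).
\]
For fixed $f$, the difference $f-g$ runs once through the elements $\varepsilon h$ with $\varepsilon\in\Fq^\times$ and $h\in\bigcup_{j<d}A_j^\xi$. Hence $\sum_{g\neq f}(f-g)^{-i}$ equals $-\gS_{<d}(i)$ if $(q-1)\mid i$, and $0$ otherwise. Summing over all $f\neq g$ and adding the terms with $f=g$, we get
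\begin{equation}\label{eq:Chen}
\gS_d(a)\,\gS_d(b)=\gS_d(a+b)+\sum_{0<i<a+b}\Delta_{a,b}^i\,\gS_d(a+b-i)\,\gS_{<d}(i).
\end{equation}

We now use induction on $\wt(\fs)+\wt(\ft)$. If one tuple is empty, \eqref{eq:star} is trivial. Otherwise, \eqref{eq:Chen} and the cases of \eqref{eq:star} of lower weight give \eqref{eq:others}, as well as $\gS_{<d}(\fs)\,\gS_d(\ft)=\gS_d(t_1,\fs*\ft^-)$. The sum of these three identities is
\[
\gS_{<d+1}(\fs)\,\gS_{<d+1}(\ft)-\gS_{<d}(\fs)\,\gS_{<d}(\ft)=\gS_d(\fs*\ft),
\]
which telescopes to \eqref{eq:star}.
\end{proof}

\begin{corollary}\label{cor:operators}
For every pair $R$, every non-empty tuple $W$ and every $d\in\bbZ$,
\[
(\cB_WR)^\xi(d)=\gS_d(W)\sum_{j<d}R^\xi(j),\qquad
(\cC_WR)^\xi(d)=R^\xi(d)\,\gS_{<d+1}(W).
\]
In particular, $\cB_W$, $\cBs_W$ and $\cC_W$ send binary relations to binary relations.
\end{corollary}

\begin{proof}
For $R=[P;Q]$ we have $\sum_{j<d}R^\xi(j)=\gS_{<d}(P)+\gS_d(Q)+\gS_{<d}(Q)$. Also $\gS_{<d+1}(W)=\gS_d(W)+\gS_{<d}(W)$. Now apply \eqref{eq:others}. For the last assertion take $\xi_j=\theta^j$.
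\end{proof}

\subsection{Generic power sums have no binary relations}

We call $\xi$ \emph{generic} if $\xi_0,\xi_1,\ldots$ are independent variables over $K$.

\begin{lemma}\label{lem:generic}
Let $\xi$ be generic. If $R\in\cP_w$ satisfies $R^\xi(d)=0$ for all $d\in\bbZ$, then $R=0$.
\end{lemma}

\begin{proof}
We use induction on $w$. Write $R=[P;Q]$ and $Q=\sum_{a=1}^w(a,Q_a)$ with $Q_a\in\cS_{w-a}$. For $d\geq0$, regard
\[
R^\xi(d-1)=\gS_{d-1}(P)+\sum_{a=1}^w\gS_d(a)\,\gS_{<d}(Q_a)
\]
as a rational function of $\xi_d$ over $K(\xi_0,\ldots,\xi_{d-1})$. Only the factors $\gS_d(a)$ involve $\xi_d$, and the polar part of $\gS_d(a)$ at $\xi_d=0$ is $\xi_d^{-a}$. Therefore $\gS_{<d}(Q_a)=0$ for all $a$ and all $d\geq0$.

As $Q_w$ is a multiple of $\emptyset$, this gives $Q_w=0$. For $a<w$, taking differences gives $\gS_d(Q_a)=0$ for all $d$, so $Q_a=0$ by the induction hypothesis applied to $[Q_a;0]$. Thus $Q=0$. Now $[0;P]$ also satisfies the hypothesis of the lemma, and the same argument gives $P=0$.
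\end{proof}

\section{Proof of Theorem~\ref{thm:Todd}}\label{sec:proof}

Both families lie in $\cR_{q+n}$ by Corollary~\ref{cor:operators}. We have to show that they span it.

\subsection{The $\cBs$-part}\label{sec:Bstar}

Let $w\geq1$ and $\fs\in\cI_w\setminus\cT_w$. If some entry of $\fs$ exceeds $q$, write $\fs=(U,q+r,\fm)$, where $q+r$ is the first such entry, and put $V=(r,\fm)$. Otherwise $\fs=(U,q)$, and we put $V=\emptyset$. In both cases set
\[
\rho_\fs=\cBs_U\circ\cC_V(R_1)\in\br_w.
\]
The $\cBs$-part is contained in the next statement.

\begin{theorem}\label{thm:basis}
The elements $\overline{\rho_\fs}$ with $\fs\in\cI_w\setminus\cT_w$ form a $K$-basis of $\cR_w$.
\end{theorem}

\begin{proof}
The operators are defined over $\Fp$. So $\rho_\fs$ has coefficients in $A$, and we may compute it modulo $\theta$, where $R_1\equiv[(q);0]$. Since $\cBs_U[P;0]=[(U,P);0]$, we obtain
\[
\overline{\rho_\fs}\equiv
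\begin{cases}
(U,q)&\text{if }V=\emptyset,\\
\bigl(U,(q)\diamond V\bigr)+(U,q,V)&\text{if }V\neq\emptyset
\end{cases}
\pmod\theta.
\]
By \eqref{eq:lead}, the right side is $\fs$ plus a combination of lexicographically smaller tuples. Consider the square matrix, indexed by $\fs,\ft\in\cI_w\setminus\cT_w$, whose entries are the coefficients of $\ft$ in $\overline{\rho_\fs}$. It is unitriangular modulo $\theta$, so its determinant is non-zero.

Hence for each $P\in\cR_w$ there are unique $c_\fs\in K$ such that $P-\sum c_\fs\overline{\rho_\fs}$ is supported on $\cT_w$. This difference lies in $\cR_w$, so it is zero by Theorem~\ref{thm:indep}.
\end{proof}

\subsection{The $\cB$-part}

For the ordinary power sums, the sequence $R(d)$ does not determine the pair $R$: it vanishes for every binary relation. For generic power sums it does, and this is how we prove identities between the operators.

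\begin{lemma}\label{lem:identities}
For $a\geq1$ and tuples $U\neq\emptyset$ and $V$, we have
\[
\cC_U\circ\cC_V=\cC_{V*U},\qquad
\cB_{(a)}\circ(\cB_U+\cC_U)=\cB_{(a,U)},
\]
where $\cC_W$ is extended linearly in $W$.
\end{lemma}

\begin{proof}
Let $R$ be a pair and let $\xi$ be generic. By Lemma~\ref{lem:generic}, it is enough to apply both sides to $R$ and compare the resulting sequences, which are given by Corollary~\ref{cor:operators}. In the first identity, both sides give $R^\xi(d)\,\gS_{<d+1}(V)\,\gS_{<d+1}(U)$ by \eqref{eq:star}. For the second, put $\sigma(d)=\sum_{j<d}R^\xi(j)$. Then
\begin{align*}
(\cB_UR+\cC_UR)^\xi(j)&=\gS_j(U)\,\sigma(j)+\gS_{<j+1}(U)\,R^\xi(j)\\
&=\gS_{<j+1}(U)\,\sigma(j+1)-\gS_{<j}(U)\,\sigma(j).
\end{align*}
Sum over $j<d$ and multiply by $\gS_d(a)$. The result is $\gS_d(a,U)\,\sigma(d)=(\cB_{(a,U)}R)^\xi(d)$.
\end{proof}

\begin{proof}[Proof of the $\cB$-part]
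Let $M\subset\bigoplus_w\cP_w$ be the span of all pairs $\cB_U\cC_V(R_1)$ with $U,V\in\cI$. Each $\cB_{(a)}$ maps $M$ into itself. Indeed, $\cB_{(a)}\cC_V(R_1)\in M$ by definition, and for $U\neq\emptyset$ Lemma~\ref{lem:identities} gives
\[
\cB_{(a)}\cB_U\cC_V(R_1)=\cB_{(a,U)}\cC_V(R_1)-\cB_{(a)}\cC_{V*U}(R_1)\in M.
\]
Since $M$ contains every $\cC_V(R_1)$, it therefore contains every $\cBs_U\cC_V(R_1)$. The generators of $M$ are homogeneous, so each $\rho_\fs$ of weight $q+n$ is a combination of the $\cB_U\cC_V(R_1)$ with $\wt(U)+\wt(V)=n$. Theorem~\ref{thm:basis} finishes the proof.
\end{proof}

\section{Fixed relations}\label{sec:fixed}

\begin{theorem}\label{thm:fixed}
For every $w\geq1$, the operator $\cB_{(1)}$ induces an isomorphism $\br_w\cong\Fix_{w+1}$.
\end{theorem}

\begin{proof}
Write $\cB_{(1)}R=[\beta(R);0]$, so that $\beta:\cP_w\to\cS_{w+1}$ is given by
\[
\beta[P;Q]=(1,P+Q)+(1)\diamond Q.
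\]
For each $\ft\in\cI_w$, the image of $\beta$ contains $\beta[\ft;0]=(1,\ft)$ and $\beta[-\ft;\ft]=(1)\diamond\ft$. By \eqref{eq:lead} and induction on the first entry, it contains every tuple of weight $w+1$. Both spaces have dimension $2^w$, so $\beta$ is bijective.

By Corollary~\ref{cor:operators}, $\rS_d(\beta(R))=\rS_d(1)\sum_{j<d}R(j)$. The sum on the right is zero for $d<0$. For $d\geq0$ we have $\rS_d(1)\neq0$, because $\rS_0(1)=1$ and, for $d\geq1$, $\rS_d(1)$ has a pole at each prime of $A$ of degree $d$. So $\beta(R)$ is a fixed relation if and only if all the sums $\sum_{j<d}R(j)$ vanish, that is, if and only if $R\in\br_w$.
\end{proof}

\section{All binary relations}\label{sec:binary}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
As in \cite[Theorem~5.1]{Hu2026}, consider the map $\br_w\to\cR_w$, $R\mapsto\overline R$. It is surjective by Theorem~\ref{thm:basis}. Its kernel consists of the pairs $[P;-P]$ for which $\rS_d(P)$ is independent of $d$. As $\rS_d(P)=0$ for $d<0$, this condition says that $P\in\Fix_w$. Hence $\br_w\cong\cR_w\oplus\Fix_w$.

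Let $b(x)$, $f(x)$ and $r(x)$ be the generating functions, over $w\geq1$, of the dimensions of $\br_w$, $\Fix_w$ and $\cR_w$. We have just seen that $b=r+f$. Since $\rS_0(1)=1$ we have $\Fix_1=0$, so Theorem~\ref{thm:fixed} gives $f=xb$. Therefore
\[
b(x)=\frac{r(x)}{1-x},\qquad f(x)=\frac{x\,r(x)}{1-x}.
\]
Finally, $\dim_K\cR_w=\#\cI_w-\#\cT_w$ by Theorem~\ref{thm:basis}, so
\[
r(x)=\frac{x}{1-2x}-\frac{x+\cdots+x^{q-1}}{1-(x+\cdots+x^q)}
=\frac{x^q(1-x)^2}{(1-2x)(1-2x+x^{q+1})}.\qedhere
\]
\end{proof}

The proof also produces bases recursively. The pairs $\rho_\fs$, together with the pairs $[P;-P]$ for $P$ in a basis of $\Fix_w$, form a basis of $\br_w$. Its image under $\beta$ is a basis of $\Fix_{w+1}$.

\begin{remark}\label{rem:Li}
Put $l_d=\prod_{j=1}^d(\theta-\theta^{q^j})$ for $d\geq0$. The Carlitz multiple polylogarithm values, with their binary relations and operators, are defined by replacing $A_d$ with $\{l_d\}$ for $d\geq 0$ and every $\Delta_{a,b}^i$ with $0$. Theorems~\ref{thm:Todd} and~\ref{thm:binary} hold for them as well \cite{Hu2026}, and the proof above covers this case.

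In Section~\ref{sec:generic}, take any sequence $\xi$ of non-zero elements and put $A_d^\xi=\{\xi_d\}$ for $d\geq0$, with $\xi_d=l_d$ playing the role of $\xi_d=\theta^d$. Then \eqref{eq:Chen} is trivial, and the rest of that section is unchanged. Carlitz's formula $\rS_d(a)=l_d^{-a}$ for $1\leq a\leq q$ and $d\geq0$ (see \cite[\S3]{Thakur2009}) shows that the fundamental relation, Theorem~\ref{thm:indep} and the non-vanishing of $\rS_d(1)$ carry over. Sections~\ref{sec:proof}--\ref{sec:binary} do not depend on the values of the constants $\Delta_{a,b}^i\in\Fp$, so they apply word for word.
\end{remark}

\end{document}
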